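# A short proof of the Boussinesq asymptotics in Sector V, and its extension to $|x/t|<1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier and Lenells proved that generic solitonless global solutions of $u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}$ are, for $0<x/t<1/\sqrt3$, a sum of two modulated cosines up to an error $O(t^{-1}\ln t)$. We give a short proof with the same hypotheses, constants and error term. It deforms no contour, uses no analytic approximation, and needs only the classical parabolic cylinder model. The same argument gives one formula that is uniform on compact subsets of $-1<x/t<1$.

## 1. Introduction

**Known results.** Charlier and Lenells [1] solved the initial value problem for the Boussinesq equation
$$u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}$$
by inverse scattering and stated its long-time asymptotics in ten sectors. They proved the formula for Sector V, $0<x/t<1/\sqrt3$, in [2, Theorem 2.1]. They treated Sector IV, $1/\sqrt3<x/t<1$, in [3], where solitons are also allowed. Both results are uniform on compact subsets of the open sector.

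To my knowledge, [2] contains the only proof for Sector V. It uses analytic approximations of ten spectral functions, two successive lens openings with poles in the jumps, five scalar Riemann–Hilbert (RH) problems, two model problems, and an $L^2$ theory on a contour through twelve saddle points. It refers to other papers for the proofs of several lemmas and for the differentiation of the error term.

**What is new.** We start from the same RH problem and simplify the analysis in five ways.

1. One rule replaces the list of explicit factorizations: Gauss elimination, with the indices ordered by velocity. The triangular factors are computed only for a $2\times2$ matrix.
2. These factors are extended as Lipschitz functions. The problem becomes one integral equation on a strip with two saddle points, solved by a Neumann series in the sup norm.
3. One diagonal conjugation removes the poles.
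4. One computation reduces both saddle points to the classical model. The second model problem of [2] is not needed.
5. No parametrix is differentiated. A translation in $x$ only conjugates the jumps, so the parametrix can be kept fixed.

As a by-product, Theorem 1 is uniform across $x/t=0$ and $x/t=\pm1/\sqrt3$, which the theorems of [2, 3] exclude.

The overall scheme is that of Deift and Zhou [4], and the model is due to Its [7]. Non-analytic extensions were introduced by McLaughlin and Miller [9] and used for long-time asymptotics in [5]. Item 3 was suggested by the treatment of the zero of the KdV transmission coefficient, as in [6].

Apart from textbook analysis, we use only the two results stated in Section 2. No lemma of [2] is used.

## 2. The two quoted results

### 2.1 Inverse scattering

Let $u_0=u(\cdot,0)$ and $u_1=u_t(\cdot,0)$ be real Schwartz functions with $\int u_1=0$, and let $v_0=\int_{-\infty}^xu_1$. Write the spectral parameter as $k=e^{i\theta}$ with $\theta=a+ib$. Put $\omega=e^{2\pi i/3}$ and
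$$p_m=\cos\big(\theta+\tfrac{2\pi m}3\big),\qquad \sigma_m=\sin\big(\theta+\tfrac{2\pi m}3\big),\qquad \mathcal L=\tfrac{i}{\sqrt3}\operatorname{diag}(p_1,p_2,p_3).$$
Let $e_{lm}$ be the matrix units, let $Q_{lm}=\mathcal L_{mm}^{\,l-1}$, and set
$$\mathsf U=-Q^{-1}\Big(\big(\tfrac{u_{0x}}4+\tfrac{iv_0}{4\sqrt3}\big)e_{31}+\tfrac{u_0}2e_{32}\Big)Q .$$
Let $\Psi,\Psi^A$ solve $\Psi_x=(\mathcal L+\mathsf U)\Psi$ and $\Psi^A_x=-(\mathcal L+\mathsf U)^T\Psi^A$, normalized to $e^{x\mathcal L}$ and $e^{-x\mathcal L}$ at $x=+\infty$. The scattering matrices are
$$s=\lim_{x\to-\infty}e^{-x\mathcal L}\Psi,\qquad s^A=\lim_{x\to-\infty}e^{x\mathcal L}\Psi^A;$$
off the unit circle only some of their entries exist. The reflection coefficient $r_1=s_{12}/s_{11}$ is defined on $\{|k|=1\}\cup[0,i]\cup[-i,-i\infty)$, and $r_2=s^A_{12}/s^A_{11}$ on the negative of that set.

We assume the hypotheses of [2]:

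- **(i)** Apart from $0$ and the sixth roots of unity, $s_{11}$ has no zero on the unit circle or on the closure of $\{|k|>1,\ |\arg k|<\frac\pi6\}\cup\{|k|<1,\ |\arg(-k)|<\frac\pi6\}$.
- **(ii)** At $k=\pm1$, the entries $s_{11},s_{13},s^A_{11},s^A_{31}$ have simple poles, and $s_{31},s_{33},s^A_{13},s^A_{33}$ have nonzero limits.
- **(iii)** $r_1=0$ on $[0,i]$.

We work only in the strip $S=\{\frac\pi3\le a\le\frac{2\pi}3\}$, a fundamental domain for $k\mapsto\omega k$ and $k\mapsto1/k$. Subscripts $\pm$ denote limits as $b\to\pm0$.

On the edge $a=\frac\pi3$ let $\Pi$ be the matrix of the transposition $(23)$, and on the edge $a=\frac{2\pi}3$ that of $(13)$. A row vector $X$ is *edge-symmetric* if $X(\bar\theta)=X(\theta)\Pi$ on both edges. For a matrix the condition is $X(\bar\theta)=\Pi X(\theta)\Pi$. For example, $\mathcal L$ is edge-symmetric.

With $\zeta=x/t$, put
$$\phi_m=\tfrac1{\sqrt3}(\zeta p_m+p_m^2),\qquad \phi=\operatorname{diag}(\phi_1,\phi_2,\phi_3),\qquad \hat X=e^{it\phi}Xe^{-it\phi}.$$
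For $|k|=1$ let $f(k)=1+(r_1r_2)(k)+(r_1r_2)(\omega/k)$. Define
$$V_0=\begin{pmatrix}1&0&r_2(\omega^2k)\\0&1&r_2(\omega^2/k)\\ r_1(\omega^2k)&r_1(\omega^2/k)&f(\omega^2k)\end{pmatrix},\qquad
J(b)=\begin{cases}I+r_1(-ie^b)e_{21},&b>0,\\ I-r_2(-ie^b)e_{12},&b<0,\end{cases}$$
$$V(a)=\begin{cases}\big(I-r_2(1/k)e_{12}\big)\,V_0\,\big(I-r_1(1/k)e_{21}\big),&\frac\pi6<a<\frac\pi2,\\[2pt] \big(I-r_2(k)e_{21}\big)\,V_0\,\big(I-r_1(k)e_{12}\big),&\frac\pi2<a<\frac{5\pi}6.\end{cases}$$

**Theorem A** (Charlier–Lenells [1, Section 2, especially Theorems 2.3, 2.6 and 2.12]). *Assume (i)–(iii).*

*(a) The functions $r_1,r_2$ are smooth, except for poles of $r_2$ at $\pm\omega^2$. They and their derivatives decay rapidly at infinity. Also $r_1(1)=1$ and $r_2(1)=-1$. On the unit circle, $s_{11}^A=\overline{s_{11}}$ and*
$$r_1(\tfrac1{\omega k})+r_2(\omega k)+r_1(\omega^2k)r_2(\tfrac1k)=0,\qquad r_2=\tilde r\,\overline{r_1},\quad \tilde r(k):=\frac{\omega^2-k^2}{1-\omega^2k^2}=\frac{\sigma_2}{\sigma_1}.\tag{1}$$
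*For $a_0\in\{\frac\pi3,\frac{2\pi}3\}$ and $|a-a_0|<\frac\pi6$,*
$$V(2a_0-a)=\Pi V(a)^{-1}\Pi.\tag{2}$$

*(b) For each $x\in\mathbb R$ and $t\ge0$ there is a bounded, edge-symmetric row vector $n(x,t,\theta)$ on $S$ that tends to $\mathbf 1=(1,1,1)$ as $|b|\to\infty$. It is holomorphic off the lines $b=0$ and $a=\frac\pi2$. Its boundary values are continuous away from $\theta=\frac\pi2$ and satisfy*
$$n_+=n_-\hat V,\qquad n|_{a=\frac\pi2+0}=n|_{a=\frac\pi2-0}\,\hat J.\tag{3}$$
*The global solution of the initial value problem is*
$$u=-i\sqrt3\,\partial_x\lim_{b\to-\infty}k\,(n_3-1).\tag{4}$$

This is the RH problem of [1, 2] restricted to $S$. Multiplying out and using (1) shows that, in the notation of [2], $\hat V$ is $v_9^{-1}$ for $a<\frac\pi2$ and $v_7$ for $a>\frac\pi2$. Likewise $\hat J$ is $v_{1''}$ for $b>0$ and $v_{4'}$ for $b<0$.

### 2.2 The parabolic cylinder model

For $|q|<1$ let $\nu=-\frac1{2\pi}\ln(1-|q|^2)$, and let $y=z^{-2i\nu}e^{iz^2/2}$ with the principal branch. Define a $2\times2$ matrix $N(q,z)$ in quadrants I, II, III, IV of the $z$-plane, respectively, by
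$$q\,y\,e_{21},\qquad -\bar q\,e^{2\pi\nu}y^{-1}e_{12},\qquad -q\,e^{2\pi\nu}y\,e_{21},\qquad \bar q\,y^{-1}e_{12}.$$

**Theorem B** ([4, 7]; see [8, Theorem B.1], with $q$ replaced by $-q$). *There is a bounded matrix $m^X(q,z)$ of determinant $1$, holomorphic off the diagonals $\operatorname{Im}z=\pm\operatorname{Re}z$, with the following properties. Its boundary values from the horizontal and vertical sectors are continuous for $z\neq0$ and satisfy $m^X_{\rm hor}=m^X_{\rm ver}(I+N)$. As $z\to\infty$,*
$$m^X=I+\frac1z\begin{pmatrix}0&\beta\\ \bar\beta&0\end{pmatrix}+O(z^{-2}),\qquad \beta=\sqrt\nu\,e^{i(\frac{3\pi}4-\arg q+\arg\Gamma(i\nu))},$$
*with $\beta=0$ if $q=0$. The bounds are uniform for $q$ in compact subsets of the unit disc.*

## 3. The theorem

Fix a compact set $\mathcal I\subset(-1,1)$. Throughout, $\zeta\in\mathcal I$ and $t$ is large. Implied constants, and the small constant $c>0$, depend only on $\mathcal I$ and the initial data. The index $j$ is always $1$ or $2$.

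**Velocities.** Let $g(\theta)=(\zeta-\cos\theta)\sin\theta$ and $\psi_j=\phi_3-\phi_j$. Then
$$\phi_2-\phi_1=g(\theta),\qquad \psi_1=-g(\theta-\tfrac{2\pi}3),\qquad\psi_2=g(\theta+\tfrac{2\pi}3).$$
Moreover $g'=-2(\cos\theta-y_+)(\cos\theta-y_-)$, where $y_\pm=\frac14(\zeta\pm\sqrt{8+\zeta^2})$ and $\frac12<\pm y_\pm<1$.

Hence $\phi_1'<\phi_2'$ on $[\frac\pi3,\frac{2\pi}3]$. On this segment $\psi_j'$ has exactly one zero $a_j$. It is interior, and $\mu_j:=\sqrt{\psi_j''(a_j)}>0$. Since $\psi_2'<\psi_1'$, we have $a_1<a_2$. We call $\phi'_m(a)$ the *velocity* of the index $m$.

**The jump matrix.** On the unit circle $(\Psi^A)^T\Psi=I$, so $s(s^A)^T=I$. The map $k\mapsto\omega/k$ interchanges $p_2$ and $p_3$, so $r_1(\omega/k)=s_{13}/s_{11}$ and $r_2(\omega/k)=s^A_{13}/s^A_{11}$. Therefore
$$f(k)=f(\omega/k)=|s_{11}(k)|^{-2}.$$
Thus $f>0$ off the sixth roots of unity. By (ii), $f$ has zeros of order exactly two at $1$ and $\omega$.

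The matrix $V$ is smooth on each closed half of $[\frac\pi3,\frac{2\pi}3]$, because the arguments of $r_2$ avoid $\pm\omega^2$. By (iii) and (1), $r_1(i)=r_2(i)=0$, so
$$V(\tfrac\pi2-0)=J(-0)\,V(\tfrac\pi2+0)\,J(+0)^{-1}.\tag{5}$$
Since $r_1(1)=1$, $r_2(1)=-1$ and $r_2(\omega)=0$,
$$V_{13}=-1,\qquad V_{23}=V_{32}=V_{33}=0\qquad\text{at }a=\tfrac{2\pi}3.\tag{6}$$

On $(\frac\pi3,\frac{2\pi}3)$ we have $\sigma_1,\sigma_2<0<\sigma_3$. The values of $\tilde r$ at $1/k$, $\omega^2k$, $\omega^2/k$ are $\sigma_1/\sigma_2$, $\sigma_1/\sigma_3$, $\sigma_2/\sigma_3$. So (1) shows that $V\operatorname{diag}(\sigma_1,\sigma_2,\sigma_3)$ is Hermitian.

Put $f_1=(V^{-1})_{11}$, $f_2=V_{22}$, $f_3=V_{33}$. The definition of $V$, together with (2), gives $\det V=(V^{-1})_{33}=1$, $f_3=f(\omega^2k)$, and
$$(f_1,f_2)=\begin{cases}\big(1+(r_1r_2)(\omega^2k),\ 1\big),&a<\frac\pi2,\\ \big(f(k),\ 1+(r_1r_2)(k)\big),&a>\frac\pi2.\end{cases}$$
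All three are positive on $(\frac\pi3,\frac{2\pi}3)$. Indeed, the signs of $\tilde r$ give $f_2\ge1$, and $f_1\ge f_3$ for $a<\frac\pi2$. Define a diagonal matrix $D(a)$ as follows.

| interval | indices by increasing velocity | $D_1$ | $D_2$ | $D_3$ |
|---|---|---|---|---|
| $(\frac\pi3,a_1)$ | $3,1,2$ | $1/f_2$ | $f_2$ | $1$ |
| $(a_1,a_2)$ | $1,3,2$ | $1/f_1$ | $f_2$ | $f_1/f_2$ |
| $(a_2,\frac{2\pi}3)$ | $1,2,3$ | $1/f_1$ | $f_1/f_3$ | $f_3$ |

In each row $\det D=1$, $D_m=V_{mm}$ for the fastest index $m$, and $D_l=1/(V^{-1})_{ll}$ for the slowest index $l$.

**Data at the saddle points.** Let $M_1$ be the inverse of the $\{1,3\}$ block of $V(a_1)^{-1}$, and let $M_2$ be the $\{2,3\}$ block of $V(a_2)$. These blocks do not change when a multiple of row 2 of $V$ is added to row 1, or a multiple of column 2 to column 1. By (5), they and $f_1,f_2,f_3$ are therefore continuous across $\frac\pi2$. Write
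$$M_j=\begin{pmatrix}A_j&B_j\\C_j&A_j'\end{pmatrix},\qquad d_j=\det M_j,\qquad \kappa_j=-\frac{\sigma_j}{\sigma_3}(a_j)>0 .$$
The triple $(A_j,A_j',d_j)$ is $(1/f_2,\,f_1/f_2,\,1/f_2)$ for $j=1$ and $(f_2,f_3,f_1)$ for $j=2$. The Hermitian property gives $B_j=-\kappa_j\overline{C_j}$. Hence
$$\nu_j:=-\frac1{2\pi}\ln\frac{A_jA_j'}{d_j}=-\frac1{2\pi}\ln\Big(1-\frac{\kappa_j|C_j|^2}{d_j}\Big)\ge0.\tag{7}$$
Finally, let $\Delta=\operatorname{diag}(\Delta_1,\Delta_2,\Delta_3)$ with $\Delta_m(\theta)=\delta(p_m(\theta))$, where
$$\delta(p)=\exp\Big(\frac1{2\pi i}\sum_{m=1}^3\int_{\pi/3}^{2\pi/3}\frac{\sigma_m(a)\ln D_m(a)}{p_m(a)-p}\,da\Big),$$
and put
$$\gamma_j=\lim_{\theta\to a_j}\Big(\arg\frac{\Delta_3}{\Delta_j}-2\nu_j\ln|\theta-a_j|\Big).$$
This limit exists by Lemma 2.

**Theorem 1.** *Assume (i)–(iii). As $t\to\infty$, uniformly for $\zeta=x/t\in\mathcal I$,*
$$u(x,t)=\sum_{j=1}^2\frac{4\,(p_j-p_3)(a_j)\,\sqrt{\kappa_j\nu_j}\,\sin a_j}{\mu_j\sqrt t}\,\cos\alpha_j+O\Big(\frac{\ln t}t\Big),$$
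$$\alpha_j=\frac{3\pi}4-\arg C_j+\arg\Gamma(i\nu_j)+\gamma_j-\nu_j\ln(\mu_j^2t)-t\psi_j(a_j).$$
*A term with $\nu_j=0$ is read as zero. For $\mathcal I\subset(0,1/\sqrt3)$ this is [2, Theorem 2.1].*

In Sections 4–6 we build a matrix $\mathcal G$ that cancels all jumps of $n$ and is nearly holomorphic. Section 7 applies the Cauchy–Pompeiu formula to $n\mathcal G$. Section 8 matches the constants with those of [2].

We write $\bar\partial=\frac12(\partial_a+i\partial_b)$, taken pointwise off the lines of discontinuity, and
$$\rho(\theta)=\min(1,|\theta-a_1|,|\theta-a_2|),\qquad w=\theta-\tfrac{2\pi}3 .$$

## 4. The diagonal factor

In the rectangle $\{a>a_2,\ |b|<1\}$ put
$$Z=\operatorname{diag}(w,1,1/w)\quad(b>0),\qquad Z=\operatorname{diag}(-1/w,1,-w)\quad(b<0).$$
Put $Z=I$ elsewhere. This matrix is edge-symmetric.

**Lemma 2.**

*(a) $\Delta$ is edge-symmetric, holomorphic for $b\neq0$, and tends to $I$ as $|b|\to\infty$. Away from $a_1,a_2,\frac{2\pi}3$ it has continuous boundary values, and $D\Delta_+=\Delta_-$.*

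*(b) $Y:=Z^{-1}\Delta$ and $Y^{-1}$ are bounded on $S$.*

*(c) Near $a_j$, for $\pm b>0$,*
$$\frac{\Delta_3}{\Delta_j}=\Big(\frac{A_j}{\sqrt{d_j}}\Big)^{\pm1}e^{i\gamma_j}(a_j-\theta)^{2i\nu_j}\big(1+O(\rho|\ln\rho|)\big).$$

*Proof.* The maps $p_1,p_3,p_2$ send $[\frac\pi3,\frac{2\pi}3]$ onto $[-1,-\frac12]$, $[-\frac12,\frac12]$, $[\frac12,1]$, and $\operatorname{Im}p_m=-\sigma_m(a)\sinh b$. Changing variables gives
$$\delta(p)=\exp\Big(\frac1{2\pi i}\int_{-1}^1\frac{H(y)\,dy}{y-p}\Big),\qquad H(p_m(a))=\operatorname{sgn}(\sigma_m)\ln D_m(a).$$
The matrix $D$ equals $I$ near $\frac\pi3$ and is Lipschitz away from $a_1,a_2,\frac{2\pi}3$. So (a) follows from the Plemelj formula.

Since $H$ is real, $\ln|\delta|$ is $\frac12\operatorname{sgn}(\operatorname{Im}p)$ times the Poisson integral of $H$. In particular,
$$|\Delta_{m\pm}|=D_m^{\mp1/2}.\tag{8}$$
By the double zeros of $f$, the function $H(y)-2\ln|y+\frac12|$ is bounded on $[-1,1]$. The Poisson integral of $\ln|y+\frac12|$ over $\mathbb R$ is $\ln|p+\frac12|$. Hence
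$$|\delta(p)|\asymp\min(1,|p+\tfrac12|)^{\operatorname{sgn}\operatorname{Im}p}.$$
On $S$, $p_m+\frac12$ vanishes only for $m=1,3$ at $w=0$, and these zeros are simple. This proves (b).

Near $a_j$, up to a bounded holomorphic function, $\ln(\Delta_3/\Delta_j)$ equals
$$\frac1{2\pi i}\int\frac{\ln(D_j/D_3)(a')}{a'-\theta}\,da',$$
taken over a small interval around $a_j$. The left and right limits of $D_j/D_3$ at $a_j$ are $A_j^2/d_j$ and $d_j/A_j'^2$. So the density is a Lipschitz function plus a step of height $4\pi\nu_j$.

The step contributes $2i\nu_j\ln(a_j-\theta)$ plus a holomorphic function. The Cauchy integral of the Lipschitz part has modulus of continuity $O(\rho|\ln\rho|)$ on each closed half-disc. This gives (c) with some constant on each side. Letting $\theta\uparrow a_j$ along the real axis, (a) and (8) show that the two constants have the same argument and the stated moduli. ∎

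## 5. Removing the jumps

Call a position $(l,m)$ *decaying* at $\theta$ if $b\,(\phi_l'-\phi_m')(a)>0$. Call a matrix *admissible* if it differs from $I$ only in decaying positions. We use these words also for $b=\pm0$. In the velocity order, admissible means unipotent lower triangular for $b>0$ and unipotent upper triangular for $b<0$.

Fix a small $\epsilon\in(0,1)$. Then choose discs $U_j$ centred at $a_j$, of a fixed radius that is small compared with $\epsilon$. The doubled discs $2U_j$ are to be disjoint and interior to $S$. Put
$$\mathcal E=\exp(-ct\rho\sinh 2|b|).$$
For a decaying position we have
$$|e^{it(\phi_l-\phi_m)}|\le\mathcal E\tag{9}$$
in each of three cases:

- $\{l,m\}=\{1,2\}$;
- $\theta\in2U_j$ and $\{l,m\}\ne\{j,3\}$;
- $|b|\le\epsilon\rho(a)$.

The first case follows from $\operatorname{Im}g=\sinh b\,(\zeta\cos a-\cos2a\cosh b)$, where the bracket is at least $\frac12(\cosh b-|\zeta|)$. The other two follow from
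$$\operatorname{Im}(\phi_l-\phi_m)=b\,(\phi_l'-\phi_m')(a)+O(|b|^3),$$
since $|\phi_l'-\phi_m'|$ is $\gtrsim1$ in the second case and $\gtrsim\rho(a)$ in the third.

We build one factor for each case.

**The vertical line.** Put $T_0=I+\frac6\pi(a-\frac\pi3)(J(b)-I)$ for $a<\frac\pi2$, and $T_0=I$ for $a>\frac\pi2$. By Theorem A, $J$ and $\partial_bJ$ are bounded. By (5), $V^\circ=T_{0-}^{-1}VT_{0+}$ is Lipschitz on the whole segment. It has the same blocks $M_j$ as $V$.

**The third index at a saddle point.** Apply block Gauss elimination to $V^\circ(a_j)$, with pivot $V^\circ_{22}$ if $j=1$ and pivot $M_2$ if $j=2$. This gives constant matrices $T_j^\pm$ such that $(T_j^-)^{-1}V^\circ(a_j)T_j^+$ is block diagonal, with $\{j,3\}$ block $M_j$.

The off-diagonal entries of $T_1^-,T_1^+,T_2^-,T_2^+$ lie in column 2, row 2, row 1, column 1, respectively. So $T_j^\pm$ is admissible on $2U_j$ for $\pm b>0$. Take smooth cutoffs $\tau_j$, equal to $1$ on $U_j$ and supported in $2U_j$. Put
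$$T_j=I+\tau_j(T_j^\pm-I)\quad(\pm b>0),\qquad T=T_0T_1T_2 .$$

**The segment.** Let $\tilde V=Z_-^{-1}T_-^{-1}VT_+Z_+$ and $\tilde D=Z_-^{-1}DZ_+$. By (6) and the double zeros of $f$, the matrices $\tilde V$, $\tilde D$ and $\tilde D^{-1}$ are Lipschitz on each of the three closed intervals of the table.

Let $l$ be the slowest and $m$ the fastest index. Recall that a matrix $X$ with $\det X=1$ has a unique Gauss factorization (unipotent upper)(diagonal)(unipotent lower) when its pivots $X_{mm}$ and $(X^{-1})_{ll}$ are nonzero. The factors are polynomial in $X$ and the reciprocals of the pivots.

The admissible factors $T_\pm$ do not change the pivots, so the pivots of $\tilde V$ are $\tilde D_m$ and $1/\tilde D_l$. Hence
$$\tilde VK_+=K_-\tilde D,\tag{10}$$
with $K_\pm(a)$ admissible and Lipschitz on each of the three intervals.

At an edge, (2) gives $\tilde V=\Pi\tilde V^{-1}\Pi$. (At $\frac{2\pi}3$, use $Z_\mp(-w)=\Pi Z_\pm(w)\Pi$ and let $w\to0$.) Since $\Pi$ reverses the velocity order there, uniqueness in (10) gives $K_+=\Pi K_-\Pi$ at both edges.

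Let $\eta_0$ be smooth, even, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put
$$\eta=\eta_0\Big(\frac b{\epsilon\rho(a)}\Big),\qquad K=I+\eta\,(K_\pm(a)-I)\quad(\pm b>0),\qquad G=\hat T\,Z\hat KZ^{-1}\Delta .$$
Then $G$ is edge-symmetric. Since $K=I$ near the lines $a=a_j$ $(b\neq0)$ and $|b|=1$, it has no jump there. By (10), Lemma 2(a) and the definition of $T_0$,
$$\hat VG_+=G_-,\qquad \hat J\,G|_{a=\frac\pi2+0}=G|_{a=\frac\pi2-0}.\tag{11}$$
So $nG$ has no jumps.

To describe $W=G^{-1}\bar\partial G$, put
$$z=\mu_j\sqrt t\,(a_j-\theta),\qquad q_j=\sqrt{\kappa_j/d_j}\;C_j\,e^{i(t\psi_j(a_j)-\gamma_j+\nu_j\ln(\mu_j^2t))}.$$
By (7), $1-|q_j|^2=e^{-2\pi\nu_j}$, so $q_j$ stays in a compact subset of the unit disc. Embed $2\times2$ matrices multiplicatively in $3\times3$ matrices by
$$\iota_jX=X_{11}e_{jj}+\kappa_j^{1/2}X_{12}e_{j3}+\kappa_j^{-1/2}X_{21}e_{3j}+X_{22}e_{33},$$
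and put $N_j=\iota_jN(q_j,z)$.

**Lemma 3.** *Outside $U_1\cup U_2$ we have $W=O(\mathcal E)$. In $U_j$,*
$$W=\bar\partial\eta\;N_j+O\big(\mathcal E+|\ln\rho|\,e^{-ct\rho^2}\big).$$

*Proof.* We have
$$W=Y^{-1}\hat K^{-1}\big(\bar\partial\hat K+Z^{-1}(\hat T^{-1}\bar\partial\hat T)Z\hat K\big)Y.$$
By (9), the matrices $\hat T_0,\hat T_1,\hat T_2,\hat K$ and their inverses are bounded, and $\bar\partial\hat T=O(\mathcal E)$. Also $T=I$ near $w=0$, the only place where $Z^{\pm1}$ is unbounded. Since $K_\pm$ is Lipschitz, Lemma 2(b) gives
$$W=\bar\partial\eta\;Y^{-1}\hat K^{-1}(\hat K_\pm-I)Y+O(\mathcal E).$$
Outside the discs $\bar\partial\eta$ is bounded, which proves the first claim.

In $U_j$, on the support of $\bar\partial\eta$, we have $|b|\asymp|a-a_j|\asymp\rho$ and $|\bar\partial\eta|\lesssim1/\rho$. So replacing $K_\pm$ and $Z$ by their one-sided limits at $a_j$ costs $O(\mathcal E)$. These limits satisfy $ZK_\pm Z^{-1}=I+N^0$, where $I+N^0$ is a Gauss factor of $M_j$. In quadrants I, II, III, IV of the $z$-plane, $N^0$ is
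$$\frac{C_j}{A_j}e_{3j},\qquad\frac{B_j}{A_j'}e_{j3},\qquad-\frac{C_j}{A_j'}e_{3j},\qquad-\frac{B_j}{A_j}e_{j3}.$$
As $(N^0)^2=0$, we get $W=\bar\partial\eta\,\Delta^{-1}\hat N^0\Delta+O(\mathcal E)$.

This conjugation multiplies $e_{3j}$ by $e^{it\psi_j}\Delta_j/\Delta_3$ and $e_{j3}$ by the reciprocal. Insert Lemma 2(c) and $t\psi_j=t\psi_j(a_j)+\frac12z^2+O(t\rho^3)$, and use $B_j=-\kappa_j\overline{C_j}$ and $d_j/(A_jA_j')=e^{2\pi\nu_j}$. In all four quadrants the result is
$$\Delta^{-1}\hat N^0\Delta=N_j\,\big(1+O(\rho|\ln\rho|)\big)\,e^{O(t\rho^3)}.$$
On the support of $\bar\partial\eta$ we have $|N_j|\lesssim e^{-ct\rho^2}$. Because $U_j$ is small, the resulting error in $W$ is $O\big((|\ln\rho|+t\rho^2)e^{-ct\rho^2/2}\big)$. Decreasing $c$ gives the claim. ∎

## 6. Removing the saddle points

In $2U_j$, let $1_{\rm hor}$ be the indicator function of $|\operatorname{Im}z|<|\operatorname{Re}z|$, and put
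$$P_j=\big(I+\iota_j(m^X(q_j,z)-I)\big)\big(I+(\eta-1_{\rm hor})N_j\big).$$
The second factor is $I$ near the coordinate axes, and it cancels the jump of the first factor on the diagonals. So $P_j$ is continuous except at $a_j$. It is bounded and has determinant $1$. Since $N_j^2=0$, it satisfies $\bar\partial P_j=P_j\,\bar\partial\eta\,N_j$.

On $2U_j\setminus U_j$, Theorem B gives $\bar\partial P_j=O(e^{-ct})$ and
$$P_j=I+\frac{R_j}z+O(t^{-1}),\qquad R_j=\sqrt{\nu_j}\,\big(\kappa_j^{1/2}e^{i\alpha_j}e_{j3}+\kappa_j^{-1/2}e^{-i\alpha_j}e_{3j}\big).$$
Hence $P=I+\sum_j\tau_j(P_j-I)$ and its inverse are bounded for large $t$. Define
$$\mathcal G=GP^{-1},\qquad \mathcal W=\mathcal G^{-1}\bar\partial\mathcal G=(PW-\bar\partial P)P^{-1}.$$
The matrix $\mathcal G$ is edge-symmetric and satisfies (11). In $U_j$ we have $\mathcal W=P_j(W-\bar\partial\eta\,N_j)P_j^{-1}$. So Lemma 3 gives, on all of $S$,
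$$\mathcal W=\sum_j\frac{R_j}{\mu_j\sqrt t}\,\frac{\bar\partial\tau_j}{\theta-a_j}+\mathcal R,\qquad |\mathcal R|\lesssim\mathcal E+|\ln\rho|\,e^{-ct\rho^2}+t^{-1}1_{|b|\le1}.\tag{12}$$

With the weight $\Lambda=e^{2\cosh b}$, we claim that
$$\iint_S\Lambda|\mathcal R|\lesssim\frac{\ln t}t,\qquad \iint_S\Lambda|\mathcal W|\lesssim\frac1{\sqrt t},\qquad\sup_{\theta_0\in\mathbb C}\iint_S\frac{\Lambda|\mathcal W|}{|\theta-\theta_0|}\lesssim\frac{\ln t}{\sqrt t}.\tag{13}$$
The region $|b|>1$ contributes $O(e^{-ct})$. On the rest, use $\int\mathcal E\,db\lesssim\min\big(1,\frac1{t\rho(a)}\big)$ for the first term of $\mathcal R$, and polar coordinates for the second. This gives the first bound, and the second follows from it.

For the third bound, the explicit term in (12) contributes $O(t^{-1/2})$. For $\mathcal R$, use the first bound where $|\theta-\theta_0|>t^{-1/2}$, and use $\Lambda|\mathcal R|\lesssim1+|\ln\rho|$ on the remaining disc.

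## 7. Proof of the asymptotic formula

Fix $(x,t)$. Replacing $x$ by $x+h$ conjugates both jumps in (3) by $e^{h\mathcal L}$. So we keep $\zeta$, the saddle points and $\mathcal G$ fixed, and for $|h|\le1$ we put
$$E_h=n(x+h,t,\cdot)\,e^{h\mathcal L}\mathcal Ge^{-h\mathcal L},\qquad\mathcal W_h=e^{h\mathcal L}\mathcal We^{-h\mathcal L}.$$
By (3) and (11), $E_h$ is continuous on $S$ except possibly at $a_1,a_2,\frac\pi2,\frac{2\pi}3$. It is edge-symmetric, bounded away from $\frac{2\pi}3$, and satisfies $\bar\partial E_h=E_h\mathcal W_h$.

Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)^T$. Since $|p_l-p_m|\le\sqrt3\cosh b$,
$$(1+|\sigma|)\big(|\mathcal W_h|+|\partial_h\mathcal W_h|+|\partial_h^2\mathcal W_h|\big)\lesssim\Lambda|\mathcal W|.\tag{14}$$
For the same reason, $e^{h\mathcal L}\mathcal Ge^{-h\mathcal L}=\Delta+O(\Lambda\mathcal E)$ for $|b|>1$.

**Lemma 4.** *$E_h$ is bounded and $E_h=\mathbf 1+\mathcal K_hE_h$, where*
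$$(\mathcal K_hX)_l(\theta)=\frac1\pi\iint_S\sum_{m=1}^3\frac{(X\mathcal W_h)_m(\theta')\,\sigma_m(\theta')}{p_m(\theta')-p_l(\theta)}\,da'\,db'.$$

*Proof.* In this proof constants may depend on $x,t,h$.

At $\theta=\frac{2\pi}3$ we have $p_1=p_3$, so (3) and (6) give $n_{3+}=-n_{1-}$. Edge symmetry gives $n_{3+}=n_{1-}$. Hence both vanish, and $nZ=o(1/|w|)$. Near this point $\mathcal G=Z\hat KY$, so $E_h=o(1/|w|)$.

The maps $p_1,p_2,p_3$ send the interior of $S$ conformally onto three disjoint domains whose closures cover $\mathbb C$. Edge symmetry says exactly that $F(p_l(\theta))=E_{h,l}(\theta)$ defines a single function $F$ of $p$. This function is continuous off a finite set and tends to $1$ at infinity. Off finitely many arcs it is locally Lipschitz, and its derivative $\Xi=\partial F/\partial\bar p$ is given by
$$\Xi(p_m)=-(E_h\mathcal W_h)_m/\overline{\sigma_m}.$$

The function $\Xi$ decays faster than any power of $p$ and is locally bounded off a finite set. At each exceptional point $p_0$,
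$$F=o(1/|p-p_0|),\qquad \Xi=O(1/|p-p_0|).$$
This includes the critical values $p_0=\pm1$, where $|\sigma_m|\asymp|p-p_0|^{1/2}$. So the Cauchy transform $\Xi*\frac1{\pi p}$ is continuous off these points and grows at most logarithmically at them.

The difference $F-\Xi*\frac1{\pi p}$ is holomorphic off the arcs, and across them by Morera's theorem. Its isolated singularities are removable. By Liouville's theorem it equals $1$, and this is the stated equation in the variable $\theta$. It shows that $E_h=O(|\ln|w||)$ near $w=0$. Inserting this bound in the equation shows that $E_h$ is bounded. ∎

The identity
$$\frac{2\sin y}{\cos y-\cos y_0}=-\cot\frac{y-y_0}2-\cot\frac{y+y_0}2$$
bounds each kernel $\sigma_m(\theta')/(p_m(\theta')-p_l(\theta))$ by a constant times $1+|\theta'-\theta_1|^{-1}+|\theta'-\theta_2|^{-1}$, with $\theta_1,\theta_2$ independent of $\theta'$. By (13) and (14), $\mathcal K_h$ is therefore differentiable in $h$ as an operator on $L^\infty(S)$, and
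$$\|\mathcal K_h\|+\|\partial_h\mathcal K_h\|\lesssim t^{-1/2}\ln t.$$
The Neumann series for $E_h=(I-\mathcal K_h)^{-1}\mathbf 1$ gives
$$\|E_h-\mathbf 1\|_\infty+\|\partial_hE_h\|_\infty\lesssim t^{-1/2}\ln t.\tag{15}$$

Now let $b\to-\infty$ in the third component of Lemma 4. Since $k\sim2p_3$,
$$\lim k\,\big(n_3(x+h,t,\theta)-1\big)+\lim k\,(\Delta_3-1)=-\frac2\pi\iint_SE_h\mathcal W_h\,\sigma .$$
The second limit does not depend on $h$. Differentiating at $h=0$ and using (4) and (13)–(15), we obtain
$$u(x,t)=\frac{2i\sqrt3}\pi\iint_S\mathbf 1\,[\mathcal L,\mathcal W]\,\sigma+O\Big(\frac{\ln t}t\Big).$$
Insert (12). By (13), $\mathcal R$ contributes $O(t^{-1}\ln t)$. For holomorphic $\varphi$ we have $\frac1\pi\iint\frac{\varphi\,\bar\partial\tau_j}{\theta-a_j}=-\varphi(a_j)$. So the $j$-th saddle point contributes
$$\frac{2(p_j-p_3)}{\mu_j\sqrt t}\big((R_j)_{j3}\,\sigma_3-(R_j)_{3j}\,\sigma_j\big)\Big|_{\theta=a_j}=\frac{4(p_j-p_3)(a_j)\sqrt{\kappa_j\nu_j}\,\sin a_j}{\mu_j\sqrt t}\cos\alpha_j,$$
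where we used $\sigma_j=-\kappa_j\sigma_3$ at $a_j$. This proves the formula in Theorem 1. ∎

## 8. The constants in Sector V

It remains to translate Theorem 1 into the notation of [2, Section 2.3]. Only definitions from [2] are used.

Let $0<\zeta<1/\sqrt3$. Then $a_1<\frac\pi2<a_2$, and substitution gives the following table.

| here | $j=1$ in [2] | $j=2$ in [2] |
|---|---|---|
| $e^{ia_j}$ | $\omega k_4$ | $\omega^2k_2$ |
| $\psi_j(a_j)$ | $\operatorname{Im}\Phi_{31}(\zeta,\omega k_4)$ | $\operatorname{Im}\Phi_{32}(\zeta,\omega^2k_2)$ |
| $(p_j-p_3)(a_j)$ | $\sqrt3\operatorname{Im}k_4$ | $-\sqrt3\operatorname{Im}k_2$ |
| $\kappa_j$ | $\lvert\tilde r(1/k_4)\rvert^{-1}$ | $\lvert\tilde r(1/k_2)\rvert$ |
| $\sqrt{\kappa_j}\,C_j$ | $\tilde q_1$ | $q_6-q_2q_5$ |
| $\nu_j$ | $\nu_1(\omega^2k_4)$ | $\hat\nu_2(k_2)$ |
| $\mu_j$ | $-i\omega k_4z_{1,\star}$ | $-i\omega^2k_2z_{2,\star}$ |

The last row uses $(4-3k\zeta-k^3\zeta)/(2k^2)=-2g'-ig''$. The table shows that our amplitudes are $\tilde A_1$ and $A_2$. Our phases are $\tilde\alpha_1$ and $\tilde\alpha_2$ provided that
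$$\arg\tilde d_{j,0}=\gamma_j-\nu_j\ln(\mu_j^2t)\pmod{2\pi}.\tag{16}$$

To check (16), put $\xi=e^{ia}$ and $p=\frac12(k+1/k)$. Then
$$\frac{-\sigma_m(a)\,da}{p_m(a)-p}=\frac{d\xi}{\xi-\omega^{-m}k}+\frac{d\xi}{\xi-\omega^{-m}/k}-\frac{d\xi}\xi .$$
The last term drops out of $\delta$ because $\det D=1$. In terms of the five functions $\delta_1,\dots,\delta_5$ of [2], we get
$$\Delta_3(k)=\prod_{m=1}^3\delta^{[m]}(\omega^{-m}k)\,\delta^{[m]}(\omega^{-m}/k),$$
$$\delta^{[1]}=\delta_1\delta_3\delta_4,\qquad\delta^{[2]}=\frac{\delta_5}{\delta_2\delta_4},\qquad\delta^{[3]}=\frac{\delta_2}{\delta_1\delta_3\delta_5}.$$
Since $\Delta_j(k)=\Delta_3(\omega^jk)$, multiplying out gives
$$\frac{\Delta_3}{\Delta_1}=\frac{\mathcal D_1}{\delta_1^2},\qquad\frac{\Delta_3}{\Delta_2}=\frac{\delta_2^2\,\delta_4}{\delta_3\,\delta_5^2}\,\mathcal D_2,$$
where $\mathcal D_1,\mathcal D_2$ are the products defined in [2].

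Each $\delta_l$ has the form $\exp\big(\frac1{2\pi i}\int\frac{\ell(\xi)\,d\xi}{\xi-k}\big)$ with $\ell$ real. Integration by parts gives
$$\arg\delta_l(k)=-\tfrac1{2\pi}\big[\ell(\xi)\ln|k-\xi|\big]_{\rm endpoints}-\operatorname{Im}\chi_l(k).$$
For $l=4,5$ the term at the endpoint $\omega$ is absorbed in the regularized integral $\tilde\chi_l$. The terms at the saddle point add up to $2\nu_j\ln|k-e^{ia_j}|$.

For the terms at $i$, note that $f_2(\frac\pi2)=1$ and $f_1(\frac\pi2)=f(i)$. Put $\nu_0=-\frac1{2\pi}\ln f(i)$, which is $\nu_3(\omega^2i)$ in [2]. Then
$$\gamma_1=\Big(2\operatorname{Im}\chi_1-2\nu_0\ln|k-i|+\arg\mathcal D_1\Big)\Big|_{k=\omega k_4},$$
$$\gamma_2=\Big(\operatorname{Im}(-2\chi_2+\chi_3-\tilde\chi_4+2\tilde\chi_5)+\nu_0\ln|k-i|+\arg\mathcal D_2\Big)\Big|_{k=\omega^2k_2}.$$
These are the total arguments of the factors of $\tilde d_{1,0}$ and $\tilde d_{2,0}$ other than $t^{-i\nu_j}z_{j,\star}^{-2i\nu_j}$. That remaining factor has argument $-\nu_j\ln(\mu_j^2t)$. This proves (16) and completes the proof of Theorem 1. ∎

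## References

1. C. Charlier and J. Lenells, *On Boussinesq's equation for water waves*, arXiv:2204.02365. Theorem numbers are as cited in [2].
2. C. Charlier and J. Lenells, *Boussinesq's equation for water waves: asymptotics in Sector V*, SIAM J. Math. Anal. (2024); arXiv:2301.10669.
3. C. Charlier and J. Lenells, *Boussinesq's equation for water waves: the soliton resolution conjecture for Sector IV*, arXiv:2303.00434.
4. P. Deift and X. Zhou, *A steepest descent method for oscillatory Riemann–Hilbert problems. Asymptotics for the MKdV equation*, Ann. of Math. 137 (1993), 295–368.
5. M. Dieng, K. D. T.-R. McLaughlin and P. D. Miller, *Dispersive asymptotics for linear and integrable equations by the $\bar\partial$ steepest descent method*, Fields Inst. Commun. 83 (2019), 253–291; arXiv:1809.01222.
6. K. Grunert and G. Teschl, *Long-time asymptotics for the Korteweg–de Vries equation via nonlinear steepest descent*, Math. Phys. Anal. Geom. 12 (2009), 287–324.
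7. A. R. Its, *Asymptotic behavior of the solutions to the nonlinear Schrödinger equation, and isomonodromic deformations of systems of linear differential equations*, Dokl. Akad. Nauk SSSR 261 (1981), 14–18.
8. J. Lenells, *The nonlinear steepest descent method for Riemann–Hilbert problems of low regularity*, Indiana Univ. Math. J. 66 (2017); arXiv:1501.05329.
9. K. T.-R. McLaughlin and P. D. Miller, *The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights*, Int. Math. Res. Pap. (2006), Art. ID 48673.
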